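# Unbounded Binder Dip and Divergent Disorder Fluctuations in the Critical Kuramoto Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of the Kuramoto model with random frequencies show a dip in the Binder cumulant, attributed to disorder fluctuations that stay finite at criticality. Starting from the deterministic equations of motion with random initial phases, we prove that the depth of the dip and the disorder fluctuation both diverge as powers of the number $N$ of oscillators. This holds throughout the window $K-K_c=O(N^{-2/5})$, for observation times $N^\alpha$ with $1/3<\alpha<37/90$. The range extends past the accepted relaxation time $N^{2/5}$. Typical samples are trapped far below the accepted amplitude $N^{-1/5}$, and rare samples dominate the fourth moment.

---

Finite-size scaling (FSS) assumes that the order parameter has a single characteristic size near a continuous transition. Ratios of its moments then have finite limits, which is why the Binder cumulant (BC) can locate the transition [1]. Quenched disorder is usually thought to respect this picture. When it is relevant, it leaves a relative sample-to-sample variance that tends to a nonzero constant at criticality [2].

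For the Kuramoto model, Hong, Park and Tang [3] found numerically that the disorder-averaged BC develops a dip near the transition. They traced it to a lack of self-averaging and reported that the relative variance saturates at the critical point. Later work predicts a critical window of width $N^{-2/5}$ and an order parameter of size $N^{-1/5}$ [4,5], reached in a time $N^{2/5}$ from either coherent or random initial phases [6]. These predictions rest on scaling arguments and simulations. The rigorous results near the transition that we know of concern $N=\infty$ [7] or oscillators with thermal noise [8].

We consider the noiseless model [9]

$$\frac{d\varphi_j}{dt}=\omega_j-\frac KN\sum_{k=1}^N\sin(\varphi_j-\varphi_k),\tag{1}$$

with order parameter

$$\Delta e^{i\theta}=\frac1N\sum_je^{i\varphi_j}.\tag{2}$$

The frequencies are independent with the standard Gaussian density $g$, so $K_c=\sqrt{8/\pi}$. The initial phases are uniform and independent of each other and of the frequencies. The FSS theory of Refs. [4,5] takes $\Delta$ to be constant and solves

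$$\Delta=\Psi(\Delta)\equiv\frac1N\sum_{|\omega_j|<K\Delta}\sqrt{1-(\omega_j/K\Delta)^2}.\tag{3}$$

Let $\langle\cdots\rangle$ be the time average over $[T/2,T]$ and $[\cdots]$ the average over samples. The BC and the disorder fluctuation of Ref. [3] are

$$B^{(1)}_\Delta=1-\frac{[\langle\Delta^4\rangle]}{3[\langle\Delta^2\rangle]^2},\qquad A_{\Delta^2}=\frac{[\langle\Delta^2\rangle^2]}{[\langle\Delta^2\rangle]^2}-1.\tag{4}$$

In this Letter, we prove that neither quantity stays bounded. Fix $M$ and $1/3<\alpha<37/90$. Let $|K-K_c|\le MN^{-2/5}$, $T=N^\alpha$ and $\kappa=\min(2\alpha-2/3,\,2/15)$. *There is $c>0$ such that, for large $N$,*

$$N^c\le1+A_{\Delta^2}\le3\big(1-B^{(1)}_\Delta\big)\le N^{\kappa/2+o(1)},\tag{5}$$

$$[\langle\Delta^2\rangle]\le N^{-2/5-c}.\tag{6}$$

Equation (5) remains true if $\langle\cdots\rangle$ includes an average over initial phases, so the divergence is due to the quenched frequencies. *Moreover, for every $\eta>0$ there is $c_\eta>0$ such that, for large $N$,*

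$$P\Big(\max_{t\le T}\Delta\le N^{3\alpha/2-5/6+\eta}\Big)\ge1-N^{-c_\eta},\tag{7}$$

$$P\Big(\min_{T/2\le t\le T}\Delta\ge N^{\kappa-1/3-\eta}\Big)\ge N^{-\kappa/2-\eta}.\tag{8}$$

At $T=N^{2/5}$, for example, almost all samples stay below $N^{-7/30+\eta}$, while a fraction at least $N^{-1/15-\eta}$ exceeds $N^{-1/5-\eta}$.

The reason is that Eq. (3) has many roots. Between $N^{-1/3}$ and $N^{-1/5}$, the sign of $\Psi-\Delta$ is set by a Brownian motion that describes the excess number of slow oscillators. A growing cluster stops where the sign turns negative, and only samples with a persistent excess get through. Similar mechanisms operate in Sinai's walk and in random quantum spin chains [10]. We first prove that the dynamics does follow $\Psi-\Delta$, and then estimate the probabilities of trapping and escape.

From now on we set $\varepsilon=N^{-1/3}$, and measure frequencies in units of $\varepsilon$ and time in units of $1/\varepsilon$. Put $h=K\Delta e^{i\theta}/\varepsilon$ and $y=|h|$. Each $u=e^{i\varphi}$ obeys

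$$\dot u=\mathcal V_h(u)\equiv i\omega u+\tfrac12(h-\bar hu^2),\qquad\text{that is,}\quad\dot\varphi=\omega-\operatorname{Im}(\bar hu).\tag{9}$$

For any prescribed field $h$, the solution is analytic for $|u(0)|<1$ and $\operatorname{Im}\omega>0$, and it stays in the unit disc [11]. The solution $m(\omega,t)$ starting from $0$ is therefore the mean of $u$ over a uniform initial phase. For $\operatorname{Im}\omega=s>0$,

$$|u(t)|\le e^{-st}|u(0)|+\sup|h|/(2s).\tag{10}$$

The flow also contracts the hyperbolic metric $|du|/(1-|u|^2)$ at rate at least $s$, since it is an isometric flow plus the term $-su$.

Besides the true law $P$, we use an auxiliary law $\tilde P$ that gives the system a small initial push. Let $R_0$ be a power of two within a factor two of $(\log N)^{1/5}$. Under $\tilde P$ the frequencies are unchanged, and the initial phases have density $(1+2a\cos\varphi)/2\pi$ with $a(\omega)=\varepsilon R_0^5/(\omega^2+R_0^4)$.

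Under either law, let $\nu$ be $\varepsilon$ times the difference between the counting measure of the points $(\omega_j,\varphi_j(0))$ and its mean. Equation (2) becomes

$$\frac hK=\int g(\varepsilon\omega)\,m\,d\omega+\varepsilon(\xi+f),\qquad\xi=\int u\,d\nu.\tag{11}$$

Under $P$ we have $f=0$. Under $\tilde P$ we have $f=\varepsilon^{-1}\int g(\varepsilon\omega)\,a\,m'\,d\omega$, where $m'=\exp(i\omega t-\int_0^t\bar hm)$ is the derivative of $u$ with respect to $u(0)$ at $0$. Replacing $g(\varepsilon\omega)$ by $g(0)$ and using Poisson's formula gives

$$f=\pi g(0)R_0^3\,m'(iR_0^2,t)+O(\varepsilon R_0^5),\qquad|m'(iR_0^2,t)|\le e^{-R_0^2t}.\tag{12}$$

Fix a small $\delta>0$. A *scale* is a power of two $R\in[R_0,N^{2/15+\delta}]$, and we set $\sigma=R^{1/3}$. We write $X\prec X'$, or $X=O_\prec(X')$, if $|X|\le R^{C\delta}X'$ for large $N$ with $C$ independent of $\delta$. In particular $\varepsilon\prec R^{-5/2}$. Let $t_0=R^{-1/2}$ under $P$ and $t_0=R_0^{-1/2}$ under $\tilde P$, so that $|f|\le1$ for $t\ge t_0/4$. An event is *overwhelming* if its failure probability decays faster than every power of $N$.

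Our main tool is the following effective equation. *On an event $\mathcal U_R$ constructed below, if $y\le R$ on $[0,t_*]$ and $t_*\le\sigma^2$, then for $t_0\le t_1\le t_2\le t_*$,*

$$\Big|y(t_2)^2-y(t_1)^2-4\int_{t_1}^{t_2}\mathcal D(y)\,dt\Big|\le(1+t_2-t_1)R^{29/20},\tag{13}$$

*where*

$$\mathcal D(y)=\varepsilon\sum_j\gamma(\omega_j,y)-\frac{y^2}{\varepsilon K},\qquad\gamma(\omega,y)=\sqrt{(y^2-\omega^2)_+}.$$

The drift $\mathcal D$ has the sign of $\Psi-\Delta$, and its typical size $R^{3/2}$ exceeds the error.

The difficulty in proving Eq. (13) is that $h$ depends on $\nu$. We therefore begin with bounds on $\nu$ that hold for all fields $|h|\le R$ at once.

Divide the frequency axis into a central band $J_0=[-16R,16R]$, for which we put $\Lambda=16R$, and outer bands $\pm(\Lambda,2\Lambda]$ with $\Lambda=16R,32R,\ldots$ up to $\varepsilon^{-1}\log N$. With overwhelming probability no oscillator lies further out. The rest of $\nu$ then has mass $O(N^{-10})$ and is dropped. On a band $J$, put $n=\Lambda\sigma^2$, and let $\|\cdot\|_2$ refer to $d\omega\,d\varphi(0)$.

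We use a standard consequence of the bracketing maximal inequality and Talagrand's inequality [12]. Suppose that a class of continuous functions satisfies $\|G\|_2\le v$ and $\|G\|_\infty\le b$. Suppose also that, for some $d\ge1$ and each $s\le v$, it is covered by $\exp(d\log^3(ev/s))$ brackets of $L^2$ width $s$. Then, with probability at least $1-e^{-x}$,

$$\sup_G\Big|\int_JG\,d\nu\Big|\le C\big(v\sqrt{d+x}+\varepsilon b(d+x)\big).\tag{14}$$

We also use that bounded analytic functions of two variables have an $s$-net of size $\exp(C\log^3(1/s))$ on a compact subset of their domain [13]. Real and imaginary parts are treated separately.

Call $G$ *admissible* if $G=\sum_{0\le l\le n}G_l(\omega,\varphi(l/\Lambda))$. Here $\varphi$ is driven by some field $|h|\le R$. Each $G_l$ is $2\pi$-periodic in $\varphi$, and is analytic and bounded by $n^{10}$ for $\operatorname{dist}(\omega,J)<\Lambda/10$ and $|\operatorname{Im}\varphi|<1/10$.

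Let $\mathcal A_J$ be the set of functions $\psi(\omega,u)$ that are analytic and bounded by $1$ for $\operatorname{dist}(\omega,J)<\Lambda/2$ and $|u|<4$. For complex data, $|\operatorname{Im}\dot\varphi|\le\Lambda/10+R\sinh|\operatorname{Im}\varphi|$, so $|\operatorname{Im}\varphi|$ stays below $1/2$ during a time step $1/\Lambda$. Hence the phase advance over a step is bounded and analytic. It also follows that $\psi(\omega,u(t))$ and $R\int\psi_t(\omega,u(t))\,dt$ are admissible for $\psi,\psi_t\in\mathcal A_J$ and times up to $\sigma^2$.

To bracket the admissible functions, specify every step map and every $G_l$ to accuracy $s$. This gives $\exp(Cn\log^3(n/s))$ cells. A step map increases with $\varphi$, and its $\omega$ derivative is at least $1/(2\Lambda)$. By induction on the steps, two solutions $\varphi,\varphi'$ in the same cell, with the same initial phase, satisfy

$$\varphi'(l/\Lambda;\,\omega-2s\Lambda)\le\varphi(l/\Lambda;\,\omega)\le\varphi'(l/\Lambda;\,\omega+2s\Lambda).$$

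The function $\varphi'$ is monotone in $\omega$ and increases by at most $Cn$ across the slightly enlarged band. The gap between these bounds thus has integral at most $Cs\Lambda n$, and each cell lies in a bracket of width $n^C\sqrt s$. Monotonicity is what avoids an exponential loss in time.

The same count holds for averages of admissible functions over $\varphi(0)$, and for differences of two functions of either kind. Apply Eq. (14) with $d=Cn\log^3n$ and $x=n$ to dyadic values $v,b\ge n^{-10}$. For all these functions we get

$$\Big|\int_JG\,d\nu\Big|\le\Lambda^\delta\big(\sqrt n\,\|G\|_2+\varepsilon n\|G\|_\infty+n^{-5}\big).\tag{15}$$

Free motion requires only $d=C\log n$. Thus, for $\psi\in\mathcal A_J$ and $t\le\sigma^2$,

$$\Big|\int_J\psi\big(\omega,e^{i\omega t}u(0)\big)\,d\nu\Big|\le\Lambda^{1/2+\delta}.\tag{16}$$

Finally, let $\nu_0$ be the frequency marginal of $\nu$ on $J_0$, and let $\Pi_s(x)=s/[\pi(x^2+s^2)]$. For $s$ in a dyadic range, the functions $(1+x^2/R^2)\Pi_s(x-\cdot)$ form a two-parameter class with $v=Cs^{-1/2}$, $b=C/s$ and $d=C\log(2R/s)$. With $L_s=R^\delta+\log(R/s)$, we obtain for all real $x$ and $0<s\le R$

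$$|\Pi_s*\nu_0(x)|\le C\,\frac{\sqrt{L_s/s}+\varepsilon L_s/s}{1+x^2/R^2}.\tag{17}$$

For each band, the bounds (15)–(17) depend only on the oscillators in that band and fail with probability at most $\exp(-\Lambda^\delta)$. We let $\mathcal U_R$ be the event that they hold in all bands and that no oscillator lies outside the bands. In proving Eq. (13), we work on this event at times $t\le t_*$.

We now show that the field varies slowly. The influence of the outer bands is measured by

$$E_J(t)=\sup_{\psi\in\mathcal A_J}\Big|\int_J\psi(\omega,u(t))\,d\nu\Big|,\qquad E=\sum_{J\ne J_0}\Lambda^{\delta-1}E_J.$$

The deviation of a phase from free motion is $-\operatorname{Im}F$, where $F(\omega)=\int_0^t\bar hu$. Like every bounded analytic function on the upper half-plane, $F$ satisfies

$$\int\big[(\operatorname{Re}F)^2-(\operatorname{Im}F)^2\big]\Pi_\Lambda\,d\omega=\operatorname{Re}\big[F(i\Lambda)^2\big].\tag{18}$$

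The Jacobian $\partial\varphi(t)/\partial\varphi(0)=e^{-\operatorname{Re}F}$ has phase average one, and $x^2\le CR\sigma^2(e^{-x}-1+x)$ for $|x|\le R\sigma^2$. The phase average of $(\operatorname{Re}F)^2$ is therefore at most $CR\sigma^2\operatorname{Re}\int_0^t\bar hm$. Integrating against $\Pi_\Lambda$ and using Eqs. (10) and (18) gives $\|\operatorname{Im}F\|_2^2\le CR^3\sigma^4\le CR^5$.

Applying Eq. (16) to the free motion and Eq. (15) to the remainder, we find

$$E_J\le C\Lambda^{1+\delta}\big[\sigma\min(1,R^{5/2}\Lambda^{-1/2})+\varepsilon\sigma^2\big].\tag{19}$$

Thus $E\prec\sigma$, and the bands with $\Lambda>R^6$ contribute $O(1)$ to $E$. The part $\xi_0$ of $\xi$ coming from $J_0$ satisfies $\xi_0\prec R\sigma$ by Eq. (15). Since $\varepsilon\le\Lambda^{\delta-1}$, we also have $\varepsilon|\xi|\le C(1+E)$. At $t=0$ these bounds need no assumption on the field, so $h(0)\prec\sigma$.

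For the first term of Eq. (11), write $m=\frac12\int_0^te^{i\omega(t-s)}(h-\bar hm^2)\,ds$. The linear part gives the usual Volterra kernel [14]:

$$\int g(\varepsilon\omega)\,m\,d\omega=K_c^{-1}\,k_\varepsilon*h+\varepsilon\mathcal N.$$

Here $k_\varepsilon(s)=\varepsilon^{-1}k(s/\varepsilon)$, and $k(s)=\sqrt{2/\pi}\,e^{-s^2/2}$ is a probability density on $s\ge0$ with mean $c_0=K_c/2$. In the cubic part $\mathcal N$ we shift the contour to $\operatorname{Im}\omega=1/\varepsilon$, where $|m|\le\varepsilon R$. This gives $\mathcal N=O(\varepsilon R^3)$.

By the renewal theorem [15], $\sum_{l\ge1}k^{*l}=1/c_0+V$ with $\int_s^\infty|V|\le Ce^{-cs}$. Let $V_\varepsilon$ be rescaled like $k_\varepsilon$, and put $Y=(\varepsilon c_0)^{-1}\int_0^t(h-k_\varepsilon*h)$. Then

$$\dot Y=2(\chi h+\mathcal N+\xi+f),\qquad h=Y+\varepsilon c_0(\dot Y+V_\varepsilon*\dot Y),\tag{20}$$

where $\chi=(K_c^{-1}-K^{-1})/\varepsilon=O(\varepsilon^{1/5})$. Both $\chi h$ and $\mathcal N$ are $O_\prec(R^{1/2})$, so

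$$|h-Y|\le C(1+E+|V_\varepsilon|*E)\prec\sigma.\tag{21}$$

On the outer bands we substitute $u=[\dot u-\frac12(h-\bar hu^2)]/(i\omega)$. Integrating Eq. (20) then yields

$$h(t)-h(s)-2\int_s^tf\ \prec\ \sigma(1+R|t-s|).\tag{22}$$

For $t\ge t_0/2$, the moving average $H(t)=R\int_{t-1/R}^th$ therefore satisfies $|H|\le R$, $h-H\prec\sigma$ and $\dot H\prec R\sigma$.

Next, we use the slowness of the field to improve the bound on $E$ in time average. Let $m_*(\omega,H)$ be the zero of $\mathcal V_H$ in the disc for $\operatorname{Im}\omega>0$, extended continuously to real $\omega$. With the principal root, $\bar Hm_*=i\omega+\sqrt{|H|^2-\omega^2}$, whose real part on the real axis is $\gamma(\omega,|H|)$. On an outer band put $\Omega=\omega\sqrt{1-|H|^2/\omega^2}$ and $q=1/(\omega+\Omega)$. Then

$$m_*=iqH,\qquad\mathcal V_H(u)=\frac i{2q}(u-iqH)(1+iq\bar Hu).\tag{23}$$

The unimodular variable $w=(u-iqH)/(1+iq\bar Hu)$ consequently obeys $\dot w=i\Omega w+O_\prec(\sigma)$.

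Take a time interval $I\subset[t_0/2,t_*]$ of length $\ell=R^{-5/9}$, and an outer band with $\Lambda\le R^6$. By choosing nearly optimal $\psi_t\in\mathcal A_J$, we can approximate $\int_IE_J$ by $\int_JG\,d\nu$, where $G=\int_I\psi_t(\omega,u(t))\,dt$.

Expand $\psi_t=\sum_{l\ge0}\psi_{t,l}(\omega)w^l$. The coefficients are analytic for $\operatorname{dist}(\omega,J)<\Lambda/2$ and bounded by $2^{-l}$. The part $G^0$ of $G$ with $l=0$ contributes at most $\ell\Lambda^{1/2+\delta}$, by Eq. (16).

In the other terms, replace $w(t)$ by its value at the start of $I$ times $e^{i\Theta(t)}$, where $\dot\Theta=\Omega$. This changes $G$ by $O_\prec(\sigma\ell^2)$. Since $\partial_\omega\Omega\ge1$ and $|\partial_\omega^2\Omega|\le C/\Lambda$, one integration by parts gives

$$\Big|\int_J\psi_{t,l}\,\bar\psi_{s,l}\,e^{il(\Theta(t)-\Theta(s))}d\omega\Big|\le C4^{-l}\min(\Lambda,|t-s|^{-1}).$$

Hence $\|G-G^0\|_2\prec\sqrt\ell+\sqrt\Lambda\,\sigma\ell^2\le2\sqrt\Lambda\,\ell R^{-2/9}$. We insert this in Eq. (15), sum over bands, and use Eq. (19) for $\Lambda>R^6$. The result is

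$$\frac1\ell\int_IE\,dt\prec\sigma R^{-2/9}=R^{1/9}.\tag{24}$$

We can now eliminate the outer bands. It suffices to prove Eq. (13) for $t_2-t_1\le1$ with error $R^{29/20}$, because longer intervals follow by addition. Define

$$\Phi(\omega,H,u)=\int_0^u\frac{-2iq\,dz}{1+iq\bar Hz},\qquad Z=Y-2\int_{\omega\notin J_0}\Phi\,d\nu.$$

Equation (23) gives $\mathcal V_H\,\partial_u\Phi=u-m_*$. On the domain of $\mathcal A_J$, the functions $\Phi$ and $\partial_u\Phi$ are $O(1/\Lambda)$, and the derivatives of $\Phi$ in $H,\bar H$ are $O(1/\Lambda^2)$. Therefore

$$\dot Z=2\Big(\chi h+\mathcal N+f+\xi_0+iH\int_{\omega\notin J_0}q\,d\nu\Big)+O_\prec(\sigma E).$$

The last integral is real and, by Eq. (16), is $O_\prec(R^{-1/2})$. Since $h-H\prec\sigma$, it contributes only $O_\prec(\sigma R^{1/2})$ to $\operatorname{Re}(\bar h\dot Z)$.

We have $\dot Z\prec R\sigma$ and $Z-h\prec\sigma$. Equations (21) and (24), with the exponential tail of $V$, also give $\int_{t_1}^{t_2}|Z-h|\prec R^{1/9}$. Integrating $\frac d{dt}|Z|^2=2\operatorname{Re}(\bar Z\dot Z)$, we obtain

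$$y(t_2)^2-y(t_1)^2=4\int_{t_1}^{t_2}\big[\chi y^2+\operatorname{Re}(\bar h\mathcal N)+\operatorname{Re}(\bar h\xi_0)\big]dt+O_\prec(R^{13/9}).\tag{25}$$

To evaluate $\mathcal N(t)$, compare $m$ with $m_*(\omega,h(t))$ on the line $\operatorname{Im}\omega=1/\varepsilon$. Their difference solves a linear equation damped at rate at least $1/(2\varepsilon)$. By Eq. (22) it is $O_\prec(\varepsilon\sigma)$ on $[t-1/R,t]$, and earlier times have exponentially small weight. Thus $\mathcal N$ is within $O_\prec(\varepsilon R^2\sigma)$ of its value for a constant field:

$$\chi y^2+\operatorname{Re}(\bar h\mathcal N)=\frac1\varepsilon\int g(\varepsilon\omega)\gamma(\omega,y)\,d\omega-\frac{y^2}{\varepsilon K}+O_\prec(\sigma R^{1/2}).\tag{26}$$

It remains to treat the central band, where oscillators lock and unlock. We use the fact that contraction and rotation are conjugate harmonic functions of $\omega$, an idea from the theory of rotation numbers [16]. Let $\hat m$ solve Eq. (9) with $\hat m(t_1)=0$, and now put

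$$F=\int_{t_1}^{t_2}\bar hu\,dt,\qquad W=\int_{t_1}^{t_2}\bar h\hat m\,dt,\qquad W_*=\int_{t_1}^{t_2}\bar h\,m_*(\omega,h)\,dt.$$

The function $W$ is the phase average of the $F$ belonging to the field $h1_{[t_1,t_2]}$, so Eq. (15) applies to $F-W$. Phases with the same real frequency cannot overtake one another, which gives $|\operatorname{Im}(F-W)|\le2\pi$. At $\omega=16iR$ we have $|u-\hat m|\le e^{-15R(t-t_1)}$, so $|F-W|\le1$ there. Equation (18) then yields $\|F-W\|_2\le C\sqrt R$, and hence

$$\int_{J_0}(F-W)\,d\nu\prec R\sigma=R^{4/3}.\tag{27}$$

To bound $\Gamma=W-W_*$, we move off the real axis to the height $\lambda=R^{5/6}$. For $\operatorname{Im}\omega=s\le R/2$, the fixed-point equation gives $1-|m_*|^2\ge s/R$. At time $t'$, the point $m_*(\omega,h(t))$ therefore has hyperbolic speed at most $|h(t')-h(t)|R/s$. At $s=\lambda/2$, contraction and Eq. (22) imply

$$\hat m(t)-m_*(\omega,h(t))\prec e^{-s(t-t_1)}+\sigma R^2s^{-3}.$$

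It follows that $\Gamma(x+i\lambda/2)\prec R^{5/6}$ for all real $x$. By Eq. (17),

$$\int\operatorname{Re}\Gamma(\omega+i\lambda)\,d\nu_0=\int\operatorname{Re}\Gamma(x+i\lambda/2)\;\Pi_{\lambda/2}*\nu_0(x)\,dx\prec R^{11/6}\lambda^{-1/2}=R^{17/12}.$$

To return to the real axis, note that $\omega(t_2-t_1)-\operatorname{Im}W$ is a mean phase advance, so it is nondecreasing in $\omega$. The explicit formula shows the same for $W_*$. Since $|W|,|W_*|\le R$, the variation of $\operatorname{Im}\Gamma$ on any interval of length $R$ is at most $CR$. The Cauchy–Riemann equations and Eq. (17) give

$$\Big|\frac d{ds}\int\operatorname{Re}\Gamma(\omega+is)\,d\nu_0\Big|=\Big|\int\Pi_s*\nu_0\;d(\operatorname{Im}\Gamma)\Big|\le CR\Big(\sqrt{L_s/s}+\varepsilon L_s/s\Big).$$

The integral of this bound from $s_0=e^{-2R}N^{-10}$ to $\lambda$ is $O_\prec(R\sqrt\lambda)=O_\prec(R^{17/12})$, because $\varepsilon(R+\log N)^2\le1$. Heights below $s_0$ are negligible, since $|\partial_\omega W|\le Re^R$ and $W_*$ changes by at most $C\sqrt{Rs_0}$. Together with Eq. (27), this proves

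$$\int_{t_1}^{t_2}\operatorname{Re}(\bar h\xi_0)\,dt=\int_{t_1}^{t_2}\!\!\int\gamma(\omega,y)\,d\nu_0\,dt+O_\prec(R^{17/12}).\tag{28}$$

Equations (25), (26) and (28) establish Eq. (13) for small $\delta$, since $17/12<13/9<29/20$.

Equation (13) produces barriers. Suppose $\mathcal D\le-R^{29/20}$ on $[y',y'']\subset[0,R]$, with $y''^2-y'^2>R^{29/20}$. Then $y$ cannot cross this interval upward during $[t_0,t_*]$. If instead $\mathcal D\ge R^{29/20}$ there, it cannot cross downward.

To find such intervals, let $S(s)=\nu(|\omega|\le s)$. Integration by parts gives

$$\mathcal D(y)=y\int_0^1\frac{x\,S(yx)}{\sqrt{1-x^2}}\,dx+\chi y^2-c(y)\,\varepsilon y^4,\tag{29}$$

where $c(y)$ lies between two positive constants for $y\le1/\varepsilon$.

The Komlós–Major–Tusnády theorem [17] couples the centered counting function of $N$ independent points to $\sqrt N$ times a Brownian bridge. The error exceeds $C\log N+x$ with probability at most $Ce^{-cx}$. It follows that, with overwhelming probability,

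$$|S(s)-\mathcal B(s)|\le1\qquad(s\le N^{2/15+\delta}),\tag{30}$$

where $\mathcal B$ is a Brownian motion with variance $2g(0)s$. The largest error, $O(\sqrt\varepsilon\,s\log N)$, comes from unpinning the bridge.

We now show that typical samples are trapped. Let $\tau=N^{\alpha-1/3}$ be the rescaled observation time. Take $\eta$ so small that $y_1=\tau^{3/2}N^\eta\le N^{2/15-\eta}$. Choose scales $R^{(i+1)}=16R^{(i)}$ between $\tau^{3/2}$ and $y_1$. Their number $j$ is of order $\eta\log N$.

The variables $X_i=\max_{s\le R^{(i)}}|\mathcal B(s)|/\sqrt{R^{(i)}}$ obey $X_{i+1}\le X_i/4+\zeta_i$, where the $\zeta_i$ are independent and identically distributed with Gaussian tails. Hence $\sum X_i\le Cj$ with probability at least $1-e^{-j}$. In that case at least half of the $X_i$ lie below a constant $M_1$.

Whenever $X_i\le M_1$, the following event has conditional probability bounded away from zero, with $R=R^{(i+1)}$:

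$$\mathcal B\le M_1\sqrt R\ \text{ on }[0,R/4],\qquad\mathcal B\le-M_1\sqrt R\ \text{ on }[R/4,R].$$

It therefore occurs for some $i$, except with probability $e^{-cj}$. The weight in Eq. (29) has total mass one, of which less than $1/7$ lies in $[0,1/2]$. Also $\chi R^2=o(R^{3/2})$. The event thus forces $\mathcal D\le-cR^{3/2}$ on $[R/2,R]$.

Let $\mathcal T$ be the event that such a barrier exists. It depends only on the frequencies, and $P(\mathcal T^c)\le N^{-c'\eta}$. Under $P$, Eq. (22) gives $y\prec R^{5/6}$ up to $t_0$, so $y$ starts below the barrier. The events $\mathcal U_R$ are overwhelming at these scales, and $\tau\le R^{2/3}$. Hence $y\le y_1$ on $[0,\tau]$ whenever $\mathcal T$ and these events hold. This proves Eq. (7).

We also need a ceiling for the remaining samples. Let $R_\pm$ be the largest powers of two not exceeding $N^{\kappa\pm\delta}$, and note that $\tau\le R_+^{2/3}$. With overwhelming probability, $\mathcal U_{R_+}$ holds and $|S|\le\sqrt{R_+}\log N$ on $[0,R_+]$.

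If $\kappa=2/15$, the quartic term in Eq. (29) makes $[R_+/2,R_+]$ a barrier. If $\kappa<2/15$, then for small $\delta$ we have $\mathcal D\le CR_+^{3/2}\log N$, and Eq. (13) lets $y^2$ grow by only $o(R_+^2)$ in time $\tau$. In both cases

$$\max_{t\le\tau}y<R_+,\tag{31}$$

provided $y<R_+/2$ up to $t_0$. Under $P$ this proviso follows from Eq. (22).

To construct samples that escape, we work under $\tilde P$. At the scale $R=4R_0$, Eq. (10) gives $m'(iR_0^2,t)=e^{-R_0^2t}(1+O(t))$ for $t\le t_0$. Equations (12) and (22) then show that

$$h(t)=\sqrt{2\pi}\,R_0\big(1-e^{-R_0^2t}\big)+o(R_0)\qquad(t\le t_0).$$

By continuity, $y\le3R_0$ up to $t_0$, and $y(t_0)\ge2R_0$.

Put $\rho(s)=(1+s)^{1/2-\delta}-1$, and consider the frequency event

$$\mathcal E=\{S\ge4\rho-4\ \text{ on }[0,R_-]\}.$$

On $\mathcal E$, Eq. (29) gives $\mathcal D(y)\ge y^{3/2-\delta}$ for $R_0\le y\le R_-$. Suppose that all the $\mathcal U_R$ hold as well, and take the scales $4R_0\le R\le R_-$ in turn. Once $y$ has reached $R/2$, it cannot fall to $R/4$ before reaching $R$. By Eq. (13) it reaches $R$ within a further time $CR^{1/2+\delta}$. The total elapsed time is $O(R^{1/2+\delta})<R^{2/3}$, so Eq. (13) remains applicable.

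Thus $y$ reaches $R_-$ in a time $o(\tau)$. After that, Eq. (31) allows us to use Eq. (13) at the scale $R_+$. For small $\delta$, the interval $[R_-/4,R_-/2]$ is still a barrier at that scale. We conclude that the event

$$\mathcal C=\{y\ge R_-/4\ \text{ on }[\tau/2,\tau]\}$$

occurs.

We must check that these conditions hold together with sufficient probability. By the reflection principle, $\mathcal B\ge-1$ on $[0,L]$ with probability of order $L^{-1/2}$. Since $\int_0^\infty\rho'^2<\infty$, the Cameron–Martin formula and Hölder's inequality give

$$P\big(\mathcal B\ge4\rho-1\text{ on }[0,L]\big)\ge c_\delta L^{-1/2-\delta}\qquad(L\ge1).\tag{32}$$

Let $R'$ be a power of two within a factor two of $(\log N)^{2/\delta}$. The bounds (15)–(17) for all bands with $\Lambda\ge R'$ are overwhelming. The remaining bounds involve only oscillators with $|\omega_j|\le R'$. They fail with probability at most $\exp(-R_0^\delta)$, which is smaller than every power of $1/\log N$. By Eqs. (30) and (32), with probability at least $(\log N)^{-C_\delta}$ they hold together with

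$$S\ge4\rho-2\ \text{ on }[0,R'],\qquad S(R')\le R'.$$

Now condition on these oscillators. The others are independent samples restricted to $|\omega|>R'$, and the conditioning shifts the mean of $S(s)-S(R')$ by only $O(\varepsilon R's)=o(1)$. Equations (30) and (32) therefore apply again. With conditional probability at least $cR_-^{-1/2-\delta}$, we have $S(s)-S(R')\ge4\rho(s-R')-2$ up to $R_-$. Since $\rho$ is subadditive, this implies $\mathcal E$. Hence $\tilde P(\mathcal E\cap\mathcal C)\ge N^{-\kappa/2-\delta}$.

For each fixed integer $p$, the $p$th moment of $d\tilde P/dP$ is at most $\exp(C_pN\varepsilon\int a^2d\omega)\le\exp(C_p'R_0^4)=N^{o(1)}$. Hölder's inequality thus transfers the estimate to $P$. The reflection principle bounds $P(\mathcal E)$ from above, and we obtain

$$P(\mathcal E\cap\mathcal C)\ge N^{-\kappa/2-2\delta},\qquad P(\mathcal E)\le N^{-\kappa/2+\delta}.\tag{33}$$

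This proves Eq. (8).

The moment bounds now follow. Let $X=\langle y^2\rangle$, with or without an average over initial phases. Since $\mathcal E$ and $\mathcal T$ depend only on the frequencies, the same argument covers both cases. Equation (33) and the Cauchy–Schwarz inequality give

$$[X1_{\mathcal E}]\ge N^{3\kappa/2-C\delta},\qquad[X^2]\ge\frac{[X1_{\mathcal E}]^2}{P(\mathcal E)}\ge N^{7\kappa/2-C\delta}.$$

Trapping gives $[X]\le2y_1^2+\big([X^2]\,P(\mathcal T^c)\big)^{1/2}$. Therefore

$$\frac1{1+A_{\Delta^2}}=\frac{[X]^2}{[X^2]}\le8N^{6\alpha-2-7\kappa/2+4\eta+C\delta}+2N^{-c'\eta}.\tag{34}$$

The inequality $6\alpha-2<7\kappa/2$ holds exactly when $1/3<\alpha<37/90$. Choosing first $\eta$ and then $\delta$ small proves the first inequality in Eq. (5).

The second inequality is $\langle\Delta^4\rangle\ge\langle\Delta^2\rangle^2$. For the third, Eq. (31) gives $[\langle y^4\rangle]\le R_+^2[X]+1$, so $[\langle y^4\rangle]/[X]^2\le N^{\kappa/2+C\delta}$ with $\delta$ arbitrarily small. Finally, $[X]\le2y_1^2+R_+^2N^{-c'\eta}\le N^{4/15-c}$, which is Eq. (6) in the original units.

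In summary, we derived from the equations of motion that the order parameter follows the sample self-consistency function at amplitudes well above $N^{-1/3}$. From random initial phases, the small roots of that function trap all but a vanishing fraction of samples. The Binder dip and the disorder fluctuation then grow as powers of $N$. In particular, the $N^{-1/5}$ scaling of Refs. [4–6] is not attained at times of order $N^{2/5}$ or somewhat beyond. This does not conflict with existing data: at $N=204\,800$, the largest size in Ref. [5], the two amplitude scales differ only by $N^{2/15}\approx5$. The limit $\alpha<37/90$ comes from our error bounds. We have not proved anything about the limit $T\to\infty$ at fixed $N$, or about the alternative cumulants proposed in Ref. [3].

---

[1] K. Binder, Z. Phys. B **43**, 119 (1981).

[2] A. Aharony and A. B. Harris, Phys. Rev. Lett. **77**, 3700 (1996); S. Wiseman and E. Domany, *ibid.* **81**, 22 (1998).

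[3] H. Hong, H. Park, and L.-H. Tang, arXiv:cond-mat/0611509.

[4] H. Hong, H. Chaté, H. Park, and L.-H. Tang, Phys. Rev. Lett. **99**, 184101 (2007); L.-H. Tang, J. Stat. Mech. P01034 (2011).

[5] H. Hong, H. Chaté, L.-H. Tang, and H. Park, Phys. Rev. E **92**, 022122 (2015), arXiv:1503.06393.

[6] C. Choi, M. Ha, and B. Kahng, Phys. Rev. E **88**, 032126 (2013), arXiv:1307.2408.

[7] H. Chiba, Ergodic Theory Dynam. Systems **35**, 762 (2015); H. Dietert, arXiv:1411.3752.

[8] F. Collet and P. Dai Pra, arXiv:1111.3587.

[9] Y. Kuramoto, *Chemical Oscillations, Waves, and Turbulence* (Springer, Berlin, 1984).

[10] Ya. G. Sinai, Theory Probab. Appl. **27**, 256 (1982); D. S. Fisher, Phys. Rev. B **51**, 6411 (1995).

[11] E. Ott and T. M. Antonsen, Chaos **18**, 037113 (2008); S. A. Marvel, R. E. Mirollo, and S. H. Strogatz, *ibid.* **19**, 043104 (2009).

[12] A. W. van der Vaart, *Asymptotic Statistics* (Cambridge University Press, 1998), Lemma 19.36; M. Talagrand, Invent. Math. **126**, 505 (1996); O. Bousquet, C. R. Math. **334**, 495 (2002).

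[13] A. N. Kolmogorov and V. M. Tikhomirov, Uspekhi Mat. Nauk **14**(2), 3 (1959).

[14] S. H. Strogatz, R. E. Mirollo, and P. C. Matthews, Phys. Rev. Lett. **68**, 2730 (1992).

[15] S. Asmussen, *Applied Probability and Queues*, 2nd ed. (Springer, New York, 2003), Chap. VII.

[16] R. Johnson and J. Moser, Commun. Math. Phys. **84**, 403 (1982).

[17] J. Komlós, P. Major, and G. Tusnády, Z. Wahrsch. Verw. Gebiete **32**, 111 (1975).
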